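\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Met}{\operatorname{\bf Met}}
\newcommand{\CMet}{\operatorname{\bf CMet}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand\ck{\mathcal K}
\newcommand\cv{\mathcal V}
\newcommand\cw{\mathcal W}
\newcommand\N{\mathbb N}
\newcommand\var{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defini}{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{nota}[theorem]{Notation}

\begin{document}

\title[Basic metric monads]{Basic metric monads are not recognized by their functors}
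\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek proved that the free-algebra monads of varieties of quantitative algebras are the weighted colimits of strongly finitary monads. We give a test performed on the monad itself: its metrics must be the limits of a canonical descending chain of pseudometrics. The test applies to $c$-basic varieties for every cardinal $c\geq 1$, over metric as well as complete metric spaces, and we find the exact length of the chain for each $c$.

We deduce that being $c$-basic is a property of the underlying functor iff $c$ is uncountable and regular. Hence no preservation property of the functor characterizes the monads of varieties. Moreover, the characterization of $\aleph_0$-basic monads on ultrametric spaces does not extend to metric spaces, which settles an open problem.
\end{abstract}

\maketitle

\section{Introduction}

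A \emph{quantitative algebra}, in the sense of Mardare, Panangaden and Plotkin \cite{MPP16}, \cite{MPP17}, is a metric space with nonexpanding operations. Classes of such algebras are presented by equations $s=_\var t$, which bound the distance of two terms. An equation is \emph{$c$-basic} if it is subject to fewer than $c$ hypotheses on the distances of variables. A class presented by such equations has a free-algebra monad on the category $\Met$ of metric spaces, and we call these monads \emph{$c$-basic}.

Which monads are they? For $c=1$ the natural candidates were the strongly finitary monads of Kelly and Lack \cite{KL}. Ad\'amek \cite{A26} showed that this class is too small, and proved that the $1$-basic monads are its weighted colimits in the category of enriched finitary monads. To apply that description one has to find a suitable diagram, or to exclude all diagrams. Our first aim is a criterion involving only the given monad.

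\begin{defini}
Let $T$ be an enriched monad, $X$ a finite space, and $i_X\colon |X|\to X$ the identity map from the underlying discrete space. For $\sigma\in Tn$ and $b\colon n\to T|X|$ put $\sigma(b)=\mu\cdot Tb(\sigma)$. Let $\rho_0$ be the largest pseudometric on $T|X|$ with $\rho_0(\eta x,\eta y)\le d_X(x,y)$. Let $\rho_{k+1}$ be the largest pseudometric below the metric of $T|X|$ such that
$$\rho_{k+1}\big(\sigma(b),\sigma(b')\big)\le \max_{i<n}\rho_k(b_i,b_i')\quad\mbox{for all } n,\sigma,b,b'.$$
\end{defini}

\begin{theorem}\label{I:1}
A monad $T$ on $\Met$ is $1$-basic iff it is enriched and finitary, and for every finite space $X$ the map $Ti_X$ is surjective with
$$d\big(Ti_X(s),Ti_X(t)\big)=\inf_{k\in\N}\rho_k(s,t)\qquad (s,t\in T|X|).$$
\end{theorem}

For strongly finitary monads the infimum is reached at $\rho_1$. Section~3 defines a transfinite chain $(\rho_\alpha)$ for every cardinal $c$, and Sections 3 and 4 prove the following

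\begin{theorem}\label{I:2}
Let $c\ge 1$. A monad $T$ is $c$-basic iff it is enriched and finitely supported, and the chain $(\rho_\alpha)$ converges to the metric of $TX$ for every space $X$. The exact number of steps needed in general is
$$
\ell(c)=\begin{cases}
\omega & \mbox{if } c=1,\\
\omega_1 & \mbox{if } 2\le c\le\aleph_0,\\
1 & \mbox{if $c$ is uncountable and regular,}\\
c^+ & \mbox{if $c$ is singular.}
\end{cases}
$$
\end{theorem}

The chain uses the multiplication of $T$. One would prefer a condition on the functor alone, such as preservation of a class of colimits, as in the case of sets, posets or ultrametric spaces. In Section~5 we determine when such a condition exists.

\begin{theorem}\label{I:3}
Being $c$-basic is a property of the underlying functor iff $c$ is uncountable and regular. For every other $c\geq 1$ there are two monads with the same functor and the same unit, exactly one of which is $c$-basic.
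\end{theorem}

\begin{coro}\label{I:4}
There is an enriched, finitely supported monad which preserves surjections and directed colimits of split monomorphisms, and is not $\aleph_0$-basic.
\end{coro}

These two preservation properties characterize $\aleph_0$-basic monads on ultrametric spaces \cite{A22}. Whether they do so on $\Met$ or $\CMet$ is stated as an open problem in \cite[Section 1]{A26}.

All four results are proved simultaneously for the category $\CMet$ of complete spaces. There, `surjective' in Theorem \ref{I:1} is to be read as `dense'.

\vskip 2mm
\noindent\textbf{Related Work.} The closest paper is \cite{A26}. We use its variety of two $\var$-close operations in Example \ref{E:one}; according to that paper, a similar variety was found independently in \cite{MGR}. The presentation (E1)--(E3) below extends the one used for strongly finitary monads in \cite{ADV} and \cite{A26}.

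For uncountable regular $c$, and with infinitary operations allowed, characterizations by properties of the functor are due to Ad\'amek \cite{A22}, to Ad\'amek, Dost\'al and Velebil \cite{ADV}, and to Rosick\'y \cite{R}. The positive half of Theorem \ref{I:3} is a variant of their results for finitary signatures.

Our chain can be viewed as a stratification of the derivations of \cite{MPP16}, or as a transfinite construction in the style of Kelly \cite{K}. Condition (c) of Theorem \ref{T:main} is akin to the nervous monads of Bourke and Garner \cite{BG}. Mio and Riba \cite{MR} study a different finiteness question: when are infinitary rules avoidable in derivations? One of the two monads in Section 5 is a pointed metric version of the semifree monad of Petri\c{s}an and Sarkis \cite{PS}, whose presentation by means of an idempotent operation comes from \cite{PS} and \cite{RHE}.

\section{Basic Varieties of Quantitative Algebras}

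We fix terminology that treats $\Met$ and $\CMet$ at once, and collect two necessary conditions for a monad to be $c$-basic.

\begin{assump}
Throughout, $c\ge1$ is a cardinal, signatures are finitary, and $\ck$ is $\Met$ or $\CMet$. Distances may be $\infty$, and morphisms are the nonexpanding maps. A \emph{space} is an object of $\ck$. Sets are regarded as discrete spaces (nonzero distances are $\infty$), and $n=\{0,\dots,n-1\}$. Tuples carry the maximum distance, and distinct summands of a coproduct have distance $\infty$.

An endofunctor is \emph{enriched} if $d(Tf,Tg)\le d(f,g)$ for the supremum metric, and \emph{finitary} if it preserves directed colimits.
\end{assump}

\begin{nota}
(1) A subset of a space \emph{covers} it if it is the whole space (for $\ck=\Met$), or is dense (for $\ck=\CMet$). A map is a \emph{cover} if its image covers the codomain. Distance-preserving covers in $\ck$ are isomorphisms.

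(2) Given a pseudometric $\rho$ on a set $B$, we denote by
$$q\colon B\to\langle B,\rho\rangle$$
its reflection in $\ck$: merge the points of distance $0$ and, for $\CMet$, complete the result. The map $q$ is a distance-preserving cover. Nonexpanding maps and operations extend uniquely to the reflections.
\end{nota}

\begin{remark}\label{R:moves}
Every family of inequalities $\rho(b,b')\le r$ has a largest solution among the pseudometrics on $B$. Call each inequality a \emph{move} of \emph{weight} $r$ between $b$ and $b'$. The largest solution is the infimum of the total weights of finite sequences of moves.
\end{remark}

\begin{defi}[\cite{MPP17}]
A \emph{quantitative $\Sigma$-algebra} is a space $A$ with nonexpanding operations $A^n\to A$. A \emph{$c$-basic equation} is an expression
$$\Gamma\vdash s=_\var t,$$
where $s,t$ are terms, $0\le\var<\infty$, and $\Gamma$ is a set of fewer than $c$ hypotheses $x=_\delta y$ between variables. It holds in $A$ if every interpretation with $d(x,y)\le\delta$ for all hypotheses yields $d(s,t)\le\var$. We write $=$ for $=_0$.

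A \emph{$c$-basic variety} is a class of quantitative algebras presented by a set of such equations. Its morphisms are the nonexpanding homomorphisms. A monad is \emph{$c$-basic} if it is isomorphic to the free-algebra monad $T_\cw$ of a $c$-basic variety $\cw$.
\end{defi}

For $c=1$ this agrees with the terminology of \cite{A26}, by the main theorem of that paper.

\begin{nota}\label{N:cspace}
Let $\Gamma$ be a set of fewer than $c$ hypotheses, and $V$ a set consisting of its variables and finitely many others. Let $d_\Gamma$ be the largest pseudometric on $V$ satisfying $\Gamma$. Spaces of the form $M=\langle V,d_\Gamma\rangle$ are called \emph{$c$-spaces}. Interpretations $V\to A$ satisfying $\Gamma$ correspond bijectively to morphisms $M\to A$. The following facts are immediate.

(1) Finite discrete spaces are $c$-spaces, and for $c=1$ there are no others. If $M$ is a $c$-space, so is $M+1$.

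(2) For $c\le\aleph_0$ all $c$-spaces are finite. For uncountable $c$ they are the spaces covered by a subset of power less than $c$.

(3) Given finitely many points of a $c$-space, $V$ and $\Gamma$ can be chosen so that these points are represented by variables.
\end{nota}

\begin{defi}
An endofunctor $T$ is \emph{finitely supported} if every $TX$ is covered by the elements $Tx(\sigma)$, where $n\in\N$, $x\colon n\to X$ and $\sigma\in Tn$.
\end{defi}

\begin{lemma}\label{L:nec}
Every $c$-basic variety $\cw$ has free algebras, and $T_\cw X$ is covered by the values of terms. The monad $T_\cw$ is enriched and finitely supported.
\end{lemma}

\begin{proof}
For terms $s,t$ over $|X|$ let $\rho(s,t)$ be the supremum of the distances of their values under all morphisms $X\to A$ with $A\in\cw$. A set of such morphisms suffices for all these suprema. Hence the reflection of the term algebra is a (closed, for $\CMet$) subalgebra of a product of members of $\cw$. It thus lies in $\cw$, and it is free by the choice of $\rho$.

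Each term has finitely many variables, so $T_\cw$ is finitely supported. The inequality $d(T_\cw f(t),T_\cw g(t))\le d(f,g)$ holds for terms by induction, and for all elements by continuity.
\end{proof}

\section{$c$-Basic Monads}

We associate a $c$-basic variety with every enriched monad, and compute its free algebras by a chain of pseudometrics. This yields the criterion.

\begin{assump}
In this section $(T,\mu,\eta)$ is an enriched monad on $\ck$. For $g\colon X\to TY$ we put $g^*=\mu_Y\cdot Tg$.
\end{assump}

\begin{defi}
Let $\Omega$ be the signature with $\Omega_n=|Tn|$. A \emph{clone algebra} is an $\Omega$-algebra on a set $B$ such that for all $b\colon n\to B$
\begin{align}
\eta_n(i)(b)&=b_i &&(i<n),\tag{E1}\\
g^*(\sigma)(b)&=\sigma\big(g_0(b),\dots,g_{m-1}(b)\big) &&(\sigma\in Tm,\ g\colon m\to Tn).\tag{E2}
\end{align}
We denote by $\cv_T$ the class of quantitative $\Omega$-algebras $A$ satisfying (E1), (E2) and
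\begin{equation}
d\big(\sigma(h\cdot f),\tau(h\cdot f)\big)\le d_{TM}\big(Tf(\sigma),Tf(\tau)\big)\tag{E3}
\end{equation}
for all $c$-spaces $M$, morphisms $f\colon n\to M$ and $h\colon M\to A$, and $\sigma,\tau\in Tn$. By Notation \ref{N:cspace}(3), $\cv_T$ is a $c$-basic variety.
\end{defi}

\begin{remark}\label{R:EM}
(1) In a clone algebra we have $Tf(\sigma)(b)=\sigma(b\cdot f)$ for $f\colon m\to n$.

(2) Every Eilenberg-Moore algebra $a\colon TA\to A$ lies in $\cv_T$, with $\sigma(b)=a\cdot Tb(\sigma)$. Indeed, the operations are nonexpanding since $T$ is enriched, (E1) and (E2) follow from the algebra laws, and (E3) holds since $a\cdot Th$ is nonexpanding. Morphisms of Eilenberg-Moore algebras are $\Omega$-homomorphisms. This applies to the algebras $TX$ and, if $T=T_\cw$, to all members of $\cw$.
\end{remark}

\begin{nota}
Let $SX$ be the free clone algebra on the set $|X|$. By (E1) and (E2), its elements have the form $\sigma(x)$ with $\sigma\in Tn$ and $x\colon n\to X$. We have the homomorphism
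$$p_X\colon SX\to TX,\qquad \sigma(x)\mapsto Tx(\sigma),$$
and the pseudometric $d^T_X(s,t)=d(p_Xs,p_Xt)$ on $SX$. Thus $T$ is finitely supported iff every $p_X$ is a cover. For finite $X$ we can identify $SX$ with $T|X|$, and $p_X$ with $Ti_X$.
\end{nota}

\begin{defi}\label{D:der}
Let $\rho$ be a pseudometric on a clone algebra $B$. Its \emph{derivative} $\rho'$ is the largest pseudometric such that
\begin{align}
\rho'\big(\sigma(b),\sigma(b')\big)&\le\rho(b,b'),\tag{D1}\\
\rho'\big(\sigma(b),\tau(b)\big)&\le d_{TM}\big(Tf(\sigma),Tf(\tau)\big)+2\,d(q\cdot b,h\cdot f)\tag{D2}
\end{align}
for all $\sigma,\tau\in Tn$, all $b,b'\colon n\to B$, all $c$-spaces $M$, and all morphisms $f\colon n\to M$ and $h\colon M\to\langle B,\rho\rangle$. We call $\rho$ \emph{stable} if $\rho'=\rho$.
\end{defi}

\begin{remark}\label{R:c1}
The last summand of (D2) is there for $\CMet$, where $h\cdot f$ need not lift to $B$. If $q$ is surjective, the instances with $q\cdot b=h\cdot f$ imply the others, by (D1) and the triangle inequality.

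For $c=1$ we can replace (D2) by its special case
\begin{equation}
\rho'\big(\sigma(b),\tau(b)\big)\le d_{Tn}(\sigma,\tau).\tag{D2$'$}
\end{equation}
Indeed, $M=m$ is discrete. Given $\delta>0$, choose $e\colon m\to B$ with $d(q\cdot e,h)<\delta$, and pass from $\sigma(b)$ to $\tau(b)$ via $\sigma(e\cdot f)=Tf(\sigma)(e)$ and $\tau(e\cdot f)=Tf(\tau)(e)$. This gives (D2) up to $2\delta$. For $B=T|X|$ with $X$ finite, (D2$'$) just says that $\rho'$ lies below the metric of $T|X|$, as in the Introduction.
\end{remark}

\begin{lemma}\label{L:der}
{\rm(1)} $\rho'\le\rho$.

{\rm(2)} If a homomorphism $e\colon (B,\rho)\to(C,\lambda)$ is nonexpanding, then so is $e\colon (B,\rho')\to(C,\lambda')$.

{\rm(3)} $\rho$ is stable iff it is induced by a homomorphism from $B$ to an algebra of $\cv_T$. In that case $\langle B,\rho\rangle$ lies in $\cv_T$.
\end{lemma}

\begin{proof}
(1) Apply (D1) to $\sigma=\eta_1(0)$.

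(2) The map $e$ induces a morphism $\bar e\colon\langle B,\rho\rangle\to\langle C,\lambda\rangle$. Apply (D1) and (D2) for $\lambda$ to $e\cdot b$, $e\cdot b'$ and $\bar e\cdot h$. We see that $\lambda'(e-,e-)$ satisfies the inequalities defining $\rho'$.

(3) Let $\rho$ be induced by a homomorphism into $A\in\cv_T$. Then $\langle B,\rho\rangle$ embeds isometrically into $A$. Since the operations of $A$ are nonexpanding and satisfy (E3), $\rho$ itself satisfies (D1) and (D2). Thus $\rho\le\rho'$.

Conversely, let $\rho$ be stable. By (D1) the operations extend to $\langle B,\rho\rangle$, and (E1), (E2) persist by continuity. Letting $q\cdot b$ tend to $h\cdot f$ in (D2), we get (E3).
\end{proof}

\begin{constr}
For a space $X$ we define pseudometrics $\rho_\alpha$ on $SX$ ($\alpha$ an ordinal). Let $\rho_0$ be the largest one with $\rho_0(x,y)\le d(x,y)$ for $x,y\in X$. Put
$$\rho_{\alpha+1}=\rho_\alpha'\,,\qquad\mbox{and}\qquad\rho_\alpha=\inf_{\beta<\alpha}\rho_\beta\quad\mbox{for limit ordinals }\alpha.$$
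This chain is descending, hence eventually constant. Its final value $\rho_\infty$ is stable.
\end{constr}

\begin{lemma}\label{L:comp}
Let $(\lambda_\alpha)_{\alpha<\gamma}$ be a descending chain of pseudometrics on a clone algebra $B$ with $\lambda_{\alpha+1}\le\lambda_\alpha'$. For every nonexpanding map $X\to(B,\lambda_0)$ the homomorphic extension $(SX,\rho_\alpha)\to(B,\lambda_\alpha)$ is nonexpanding for all $\alpha<\gamma$.
\end{lemma}

This follows by induction, using Lemma \ref{L:der}(2) in successor steps. In particular, every morphism $X\to Y$ induces maps $(SX,\rho_\alpha)\to(SY,\rho_\alpha)$ that are nonexpanding.

\begin{prop}\label{P:free}
The algebra $\langle SX,\rho_\infty\rangle$ is free on $X$ in $\cv_T$. In particular, $d^T_X\le\rho_\infty$.
\end{prop}

\begin{proof}
It lies in $\cv_T$ by Lemma \ref{L:der}(3). The metric of every $A\in\cv_T$ is stable. By Lemma \ref{L:comp}, each morphism $X\to A$ thus extends to a nonexpanding homomorphism $(SX,\rho_\infty)\to A$, and hence to the reflection. The extension is unique since $q$ is a cover. For the last statement take $\eta_X\colon X\to TX$.
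\end{proof}

\begin{theorem}\label{T:main}
For an enriched monad $T$ on $\Met$ or $\CMet$ the following are equivalent:

{\rm(a)} $T$ is $c$-basic.

{\rm(b)} $T$ is finitely supported, and $d_X^T=\rho_\infty$ for every space $X$.

{\rm(c)} For every space $X$ the algebra $TX$ is free on $\eta_X$ in $\cv_T$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(c). The homomorphism $\langle SX,\rho_\infty\rangle\to TX$ induced by $p_X$ is a distance-preserving cover, hence an isomorphism.

(c)$\Rightarrow$(a). The maps $g^*$ are $\Omega$-homomorphisms. So $T$ and the monad of $\cv_T$ have the same objects, units and Kleisli extensions.

(a)$\Rightarrow$(b). Let $T=T_\cw$, where $\cw$ has signature $\Sigma$. By Lemma \ref{L:nec} and Proposition \ref{P:free} we only need to prove $\rho_\infty\le d^T_X$. For a $\Sigma$-term $t$ in $n$ variables let $[t]\in Tn$ be its value.

(1) Put $A=\langle SX,\rho_\infty\rangle$. We make $A$ a $\Sigma$-algebra by interpreting $o\in\Sigma_m$ as the operation $[o(x_0,\dots,x_{m-1})]$. Since the maps $g^*$ are $\Sigma$-homomorphisms, (E1) and (E2) show by induction that every term $t$ is interpreted as $[t]$.

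(2) We verify that $A\in\cw$. Let $\Gamma\vdash s=_\var t$ be one of the equations presenting $\cw$, and $M$ the $c$-space given by its variables and $\Gamma$. Let $f\colon n\to M$ list the variables of $s$ and $t$. The equation holds in $TM$, thus
$$d_{TM}\big(Tf[s],Tf[t]\big)\le\var.$$
Interpretations in $A$ satisfying $\Gamma$ are morphisms $h\colon M\to A$. So the equation holds in $A$ by (E3).

(3) Consequently, $X\to A$ extends to a nonexpanding $\Sigma$-homomorphism $e\colon TX\to A$. For $x\colon n\to X$ we claim that
$$e\big(Tx(\sigma)\big)=q\big(\sigma(x)\big)\qquad(\sigma\in Tn).$$
For $\sigma=[t]$ this follows from Item (1). These elements cover $Tn$, and both sides are nonexpanding in $\sigma$, the right-hand one by (E3) for $M=n$. Hence $e\cdot p_X=q$, and this yields $\rho_\infty\le d^T_X$.
\end{proof}

\begin{lemma}\label{L:omega}
For $c=1$ we have $\rho_\infty=\rho_\omega$.
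\end{lemma}

\begin{proof}
The inequalities (D2$'$) hold for $\rho_1$, hence for $\rho_\omega$. Further, $\rho_{k+1}(\sigma(b),\sigma(b'))\le\rho_k(b,b')$, and finite maxima commute with limits of descending sequences. So $\rho_\omega$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:1}]
We use that every $1$-basic monad on $\Met$ or $\CMet$ is finitary \cite[Section 3]{A26}. Necessity then follows from Theorem \ref{T:main} and Lemma \ref{L:omega}.

For sufficiency let $T'$ be the monad of $\cv_T$. The homomorphisms $T'X\to TX$ extending $\eta_X$ form a natural transformation. By Proposition \ref{P:free} it is invertible for finite $X$. Both functors are finitary, and each space is the directed colimit of its finite subspaces. So it is invertible for all $X$, which is condition (c).
\end{proof}

\begin{remark}\label{R:sf}
Let $l_\var,r_\var$ be the two projections to $|X|$ of the set of all pairs of distance at most $\var$. If $T$ is strongly finitary, then every morphism $f\colon T|X|\to Y$ with $d(f\cdot Tl_\var,f\cdot Tr_\var)\le\var$ for all $\var>0$ factorizes through $Ti_X$ (\cite{ADV}, see \cite[Section 2]{A26}). For $c=1$ and finite $X$, the map $q\colon T|X|\to\langle SX,\rho_1\rangle$ is such a morphism, by (D2$'$) and (D1). Thus strongly finitary monads satisfy $d^T_X=\rho_1$.
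\end{remark}

\begin{example}
Strong finitarity can fail even if all equations have $\var=0$. Let $T$ be the monad of one binary operation with $xx=yy$. Let $X$ have six points with
$$d(x_1,x_2)=d(y_1,y_2)=1,\qquad d(z_1,z_2)=2,$$
other nonzero distances being $\infty$. Put $s=(x_1x_2)z_1$ and $t=(y_1y_2)z_2$. Since $x_1x_1=y_1y_1$, we have $d^T_X(s,t)\le2$.

The spaces $Tn$ are discrete. Hence $\rho_1$ (for $c=1$) is generated by the moves from $w(a)$ to $w(a')$ of weight $d(a,a')$, for terms $w$ and $a,a'\colon n\to X$. Moves of weight at most $1$ preserve the value in $(\mathbb Z_2,+)$ under the interpretation sending $z_2$ to $1$ and all other points to $0$. So $\rho_1(s,t)\le 2$ would require a single move from $s$ to $t$. But $s$ and $t$ have no subterm of the form $uu$, so no other terms are equal to them in the variety. That move would therefore replace $x_1$ by $y_1$, and have weight $\infty$. Thus $\rho_1\ne d^T_X$.
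\end{example}

\section{The Length of the Chain}

We prove that the ordinals $\ell(c)$ of Theorem \ref{I:2} are exact.

\begin{theorem}\label{T:length}
For every enriched monad and every space we have $\rho_\infty=\rho_{\ell(c)}$. There exist a $c$-basic monad and a nonempty space with $\rho_\alpha\neq\rho_\infty$ for all $\alpha<\ell(c)$.
\end{theorem}

The first statement is Lemma \ref{L:omega} together with Proposition \ref{P:upper}. The second one is proved in Examples \ref{E:one}, \ref{E:fin} and \ref{E:sing}. (For $\ell(c)=1$ take one unary operation and a non-discrete space.)

\begin{lemma}\label{L:supp}
Each inequality defining $\rho'$ on $B$ has a \emph{support}: a set $Z\subseteq B$ of power less than $\max(c,\aleph_1)$ with the following property. If $C\supseteq Z$ is a subalgebra of $B$, and $\lambda$ is a pseudometric on $C$ with $\lambda\le\rho$ on $Z$, then $\lambda'$ satisfies that inequality. If $c\le\aleph_0$ and $q$ is surjective, $Z$ can be chosen finite.
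\end{lemma}

\begin{proof}
For (D1) take the entries of $b$ and $b'$. For (D2) take the entries of $b$, and add points so that $h$ lands in $\langle Z,\rho\rangle$. This takes countably many points (one, if $q$ is surjective) for each element of a subset covering $M$. Compose $h$ with the morphism $\langle Z,\rho\rangle\to\langle C,\lambda\rangle$. We get an inequality for $\lambda'$ with the same left-hand side and a right-hand side that is no larger.
\end{proof}

\begin{prop}\label{P:upper}
{\rm(1)} If $\kappa\geq\max(c,\aleph_1)$ is regular, then $\rho_\infty=\rho_\kappa$.

{\rm(2)} If $c$ is uncountable and regular, then $\rho_\infty=\rho_1$. Moreover,
$$\rho_\infty\big(\sigma(x),\tau(x)\big)=\inf_M d_{TM}\big(Tx(\sigma),Tx(\tau)\big),$$
where $M$ ranges over the $c$-spaces that are subspaces of $X$ containing the entries of $x\colon n\to X$.
\end{prop}

\begin{proof}
(1) Let $Z$ be a support of an inequality defining $\rho_\kappa'$. Descending $\kappa$-sequences in $[0,\infty]$ are eventually constant, and $|Z|<\kappa$. So $\rho_\alpha=\rho_\kappa$ on $Z$ for some $\alpha<\kappa$. Then $\rho_{\alpha+1}$ satisfies the inequality, and hence so does $\rho_\kappa$.

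(2) Let $Y$ range over the nonempty subsets of $X$ of power less than $c$ (take $Y=X$ if $X$ is empty). The free clone algebra $SY$ is a subalgebra of $SX$. It carries the stable pseudometric $d_Y$ induced by $SY\to T\langle Y,d\rangle$. These pseudometrics decrease as $Y$ grows, and their infimum $\lambda$ is the right-hand side of our formula. Clearly $\lambda\le\rho_0$, and (D2) applied to $M=\langle Y,d\rangle$ gives $\rho_1\le\lambda$.

It remains to show that $\lambda$ is stable, since Lemma \ref{L:comp} then gives $\lambda\le\rho_\infty$. Let $Z$ be a support of an inequality defining $\lambda'$. Each infimum $\lambda(s,t)$ is approached by countably many sets $Y$. By regularity there is a single $Y$ with $Z\subseteq SY$ and $d_Y=\lambda$ on $Z$. Then $d_Y=d_Y'$ satisfies the inequality, and hence so does $\lambda\le d_Y$.
\end{proof}

\begin{example}[$c=1$]\label{E:one}
Fix $0<\var<1$, and let $T$ be the monad of two binary operations with $\sigma_1(x,y)=_\var\sigma_2(x,y)$. By \cite[Section 7]{A26}, $TX$ is the set of all terms with the following metric $\widehat d$. It extends the metric of $X$, puts variables at distance $\infty$ from composite terms, and
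$$\widehat d\big(\sigma_i(l,r),\sigma_j(l',r')\big)=|i-j|\,\var+\max\big\{\widehat d(l,l'),\widehat d(r,r')\big\}.$$
Let $X$ consist of points $x_0$ and $x_k,y_k$ ($k\ge1$) with $d(x_k,y_k)=k\var$, other nonzero distances being $\infty$. All finite distances below are multiples of $\var$, so all spaces involved are complete. Put
\begin{align*}
t_0&=\sigma_1(x_0,x_0), & t_k&=\sigma_1(t_{k-1},x_k),\\
t_0'&=\sigma_2(x_0,x_0), & t_k'&=\sigma_2(t_{k-1}',y_k).
\end{align*}
Then $\rho_\infty(t_k,t_k')=\widehat d(t_k,t_k')=(k+1)\var$. We prove that
$$\rho_k(t_k,t_k')>(k+1)\var\quad\mbox{for all }k\in\N.$$

(1) By Remark \ref{R:c1} and induction on $k$, the pseudometric $\rho_k$ is generated by three types of moves:
\begin{itemize}
\item[(i)] from $x$ to $y$ in $X$, of weight $d(x,y)$;
\item[(ii)] (for $k\geq1$) from $\sigma(b)$ to $\tau(b)$, of weight $d_{Tn}(\sigma,\tau)$;
\item[(iii)] from $\sigma(b)$ to $\sigma(b')$ with $\sigma$ composite, of weight $\rho_i(b,b')$, $i<k$.
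\end{itemize}
(For a variable $\sigma$, (D1) only says $\rho_k\le\rho_{k-1}$.) The infimum in Remark \ref{R:moves} is attained. The weight of a move is at least the $\widehat d$-distance of its ends. Moves (ii) of finite weight keep the leaves, and moves (iii) keep the root.

(2) We have $\rho_0(t_0,t_0')=\infty$. Let $k\ge1$, and suppose that a sequence of moves of total weight $(k+1)\var$ leads from $t_k$ to $t_k'$. All terms in it have the form $\sigma_i(l,r)$ with $r\in\{x_k,y_k\}$. Some move changes $r$. It has type (iii) and weight at least $k\var$. Some move changes the root. It has type (ii) and weight at least $\var$, with equality only if it keeps $l$. These two moves use up the total weight, so the remaining ones change nothing.

Hence the move of type (iii), from $\sigma(b)$ to $\sigma(b')$, has weight $k\var$ and turns $l=t_{k-1}$ into $t_{k-1}'$. These two terms have different roots, so the left subterm of $\sigma$ is a variable. Therefore $\rho_{k-1}(t_{k-1},t_{k-1}')\le k\var$, contrary to the induction hypothesis.
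\end{example}

\begin{example}[$2\le c\le\aleph_0$]\label{E:fin}
Let $\cw$ have the empty signature and the $2$-basic equation
$$x=_1y\vdash x=y.$$
It consists of the spaces whose nonzero distances all exceed $1$. For $T=T_\cw$ we have $Tn=n$, so clone algebras are just sets, and $SX=|X|$. Every pseudometric whose nonzero values exceed $1$ is stable.

(1) For each $0<\beta<\omega_1$ choose ordinals $\beta_0\le\beta_1\le\dots$ with $\sup_n(\beta_n+1)=\beta$. Let $X=\{o\}\cup(\omega_1\times\N)$, where
$$d\big(o,(0,k)\big)=1,\qquad d\big((\beta,k),(\beta_n,n)\big)=1+2^{-n},$$
and all other nonzero distances are $2$. Since the nonzero values lie in $[1,2]$, this is a complete metric. Put $C_\beta=\{o\}\cup(\beta\times\N)$. Then
$$d\big((\beta,k),C_\beta\big)=1,\qquad d\big((\gamma,k),C_\beta\big)>1\quad\mbox{for }\gamma>\beta,$$
the latter since only finitely many $\gamma_n$ lie below $\beta$. By the first formula and induction, each morphism from $X$ to a member of $\cw$ is constant on every $C_\beta$. Thus $\rho_\infty=d^T_X=0$.

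(2) Let $\lambda_\beta$ be the pseudometric that is $0$ on $C_\beta$, agrees with $d$ outside $C_\beta$, and has $\lambda_\beta(x,y)=d(x,C_\beta)$ for $x\notin C_\beta$, $y\in C_\beta$. We verify $\lambda_{\beta+1}\le\lambda_\beta'$.

An inequality defining $\lambda_\beta'$ has a finite support $Z$, and we can assume $o\in Z$. Put $D=Z\cap C_{\beta+1}$. Let $\nu$ be the pseudometric on $Z$ that is $0$ on $D$, agrees with $d$ outside $D$, and has $\nu(x,y)=\min_{z\in D}\lambda_\beta(x,z)$ for $x\notin D$, $y\in D$. By Item (1) and the finiteness of $D$, its nonzero values exceed $1$. So $\nu$ is stable. As $\lambda_{\beta+1}\le\nu\le\lambda_\beta$ on $Z$, first $\nu$ and then $\lambda_{\beta+1}$ satisfy the inequality.

Lemma \ref{L:comp} now gives $\rho_\beta((\beta,0),o)\ge1$ for every $\beta<\omega_1$.
\end{example}

For singular cardinals we need contexts that cannot be mapped into small spaces.

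\begin{constr}\label{C:G}
We regard a graph as a space in which adjacent vertices have distance $1$ and other distinct vertices have distance $2$. For a cardinal $\kappa$, the graph $G_\kappa$ has three \emph{anchors} $u,v,w$, further vertices $u_j,v_j,w_j$ ($j<\kappa$), and the edges
$$uu_j,\quad vv_j,\quad ww_j,\quad u_jv_j,\quad v_jw_j,\quad w_ju_l\ \ (j\neq l).$$
Every nonexpanding map $G_\kappa\to G_{\kappa'}$ fixing the anchors sends $u_j,v_j,w_j$ to $u_{\varphi j},v_{\varphi j},w_{\varphi j}$ for an \emph{injective} map $\varphi\colon\kappa\to\kappa'$.

Indeed, $u_j$ goes to $u$ or to some $u_l$, and similarly for $v_j$ and $w_j$. The edges $u_jv_j$ and $v_jw_j$ exclude the anchors and force the three indices to agree. The edges $w_ju_l$ force injectivity. We write $2G_\kappa$ for the space with all distances doubled.
\end{constr}

\begin{example}[$c$ singular]\label{E:sing}
Put $\theta=\cf c$, and choose increasing infinite cardinals $c_i$ ($i<\theta$) with supremum $c$. For an ordinal $\gamma=\theta\xi+i$ with $i<\theta$ put $c(\gamma)=c_i$. Every $\beta<c^+$ has $\cf\beta<c$, where $\cf0=0$ and successors have cofinality $1$. Choose an increasing sequence $(\beta_j)_{j<\cf\beta}$ with $\sup_j(\beta_j+1)=\beta$.

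Let $H_\beta$ be a copy of $G_{\cf\beta}$, with vertices $u^\beta$, $u_j^\beta$, etc. For $\delta\le c^+$ we obtain a graph $H^\delta$ from the disjoint union of all $H_\beta$ ($\beta<c^+$) as follows. Delete the edges $u_j^\beta v_j^\beta$ with $\beta_j\ge\delta$, and add a vertex $*$ adjacent to all non-anchors.

(1) \emph{The variety $\cw$.} It has a ternary operation $[g]$ for each vertex $g\ne*$ of $H^0$, and $6$-ary operations $\sigma_{\beta j}$, $\tau_{\beta j}$ for $\beta<c^+$ and $j<\cf\beta$. Writing $\gamma=\beta_j$, and $x$ for a triple of variables, its equations are:
\begin{itemize}
\item[(i)] $[g](x)=_\var[g'](x)$, where $\var$ is the distance of $g,g'$ in $H^0$;
\item[(ii)] $2G_{c(\gamma)}+G_{\cf\gamma}\vdash\sigma_{\beta j}(a,a')=_1\tau_{\beta j}(a,a')$, where the hypotheses are the finite distances of the given space, and $a,a'$ are the triples of anchors of its two summands;
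\item[(iii)] $\sigma_{\beta j}\big(x,[u^\gamma](x),[v^\gamma](x),[w^\gamma](x)\big)=[u_j^\beta](x)$, and\\
$\tau_{\beta j}\big(x,[u^\gamma](x),[v^\gamma](x),[w^\gamma](x)\big)=[v_j^\beta](x)$.
\end{itemize}
They are $c$-basic. Let $T=T_\cw$, and let $X=2G_c$ with the triple of anchors $a$. In $TX$ we have
$$d\big([u_j^\beta](a),[v_j^\beta](a)\big)\le1\quad\mbox{for all }\beta,j.$$
Indeed, by induction on $\beta$ and by (i), the map $g\mapsto[g](a)$ is nonexpanding on $H_\gamma$ for $\gamma=\beta_j$. Since $2G_{c(\gamma)}\subseteq X$, we can apply (ii) and (iii).

(2) \emph{Some algebras of $\cw$.} For a subspace $Y\subseteq X$ containing the anchors, let $A(Y,\delta)$ be the complete space $Y+H^\delta$ with
$$[g](a)=g,\quad\sigma_{\beta j}(a,u^\gamma,v^\gamma,w^\gamma)=u_j^\beta,\quad\tau_{\beta j}(a,u^\gamma,v^\gamma,w^\gamma)=v_j^\beta$$
(again $\gamma=\beta_j$), all other values being $*$. The operation $[g]$ is nonexpanding, since $a$ has distance at least $2$ from all other triples. The others are nonexpanding, since $u_j^\beta$ and $v_j^\beta$ are adjacent to $*$. Equations (i) and (iii) clearly hold. We claim that
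$$A(Y,\delta)\in\cw\quad\mbox{if $\delta=c^+$, or if $\delta<c^+$ and $|Y|<c(\delta)$.}$$
Both sides of (ii) are $*$ unless the anchors are interpreted by $a$ and $u^\gamma,v^\gamma,w^\gamma$. In that case we need the edge $u_j^\beta v_j^\beta$, that is, $\gamma<\delta$. This is trivial for $\delta=c^+$. Otherwise apply Construction \ref{C:G} to both summands. The first one is mapped into $Y$, so $c(\gamma)\le|Y|$, and thus $\gamma\ne\delta$. The second one is mapped into $H_\gamma$, which contains all neighbours of its anchors. So $\cf\gamma$ many of the edges $u^\gamma_lv^\gamma_l$ are present in $H^\delta$. Their indices form an initial segment of the cardinal $\cf\gamma$, hence all are present. This means $\gamma\le\delta$, as required.

(3) \emph{The lower bound.} By Remark \ref{R:EM}, $B=A(X,c^+)$ is a clone algebra. For $\xi<c^+$ let $\lambda_\xi$ be the metric of $A(X,\theta\xi)$, which has the same underlying set. We verify $\lambda_{\xi+1}\le\lambda_\xi'$.

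Let $Z$ be a support of an inequality defining $\lambda_\xi'$. Let $Y$ consist of $Z\cap X$ and the anchors, and choose $i<\theta$ with $|Y|<c_i$. Then $A(Y,\theta\xi+i)$ lies in $\cw$, and its inclusion into $B$ is a morphism of $\cw$. So it is a clone subalgebra containing $Z$, and its metric $\nu$ is stable. As $\lambda_{\xi+1}\le\nu\le\lambda_\xi$, first $\nu$ and then $\lambda_{\xi+1}$ satisfy the inequality.

For $\beta=\theta\xi+1$ the edge $u_0^\beta v_0^\beta$ is missing in $H^{\theta\xi}$. Lemma \ref{L:comp} thus gives
$$\rho_\xi\big([u_0^\beta](a),[v_0^\beta](a)\big)\ge2.$$
By Item (1), $\rho_\xi\ne d^T_X=\rho_\infty$ for every $\xi<c^+$.
\end{example}

This completes the proof of Theorem \ref{T:length}. Together with Lemma \ref{L:nec} and Theorem \ref{T:main}, it proves Theorem \ref{I:2}.

\section{Two Monads on One Functor}

We show that every $c$-basic monad whose chain needs more than one step yields a functor with two monad structures, only one of them $c$-basic.

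\begin{assump}
In this section $T=T_\cw$ for a $c$-basic variety $\cw$ of signature $\Sigma$. We write $X_\bot=X+\{\bot\}$, and consider the functor
$$FX=X_\bot+T(X_\bot)$$
with the inclusion $\iota_X\colon X\to FX$. For a map $f$ from $X$ to a space with a point named $\bot$, we denote by $f_\bot$ its extension to $X_\bot$ preserving $\bot$.
\end{assump}

\begin{prop}\label{P:semi}
The functor $F$ carries a $c$-basic monad with the unit $\iota$.
\end{prop}

\begin{proof}
Add to $\Sigma$ a constant $\bot$ and a unary operation $e$. Impose $eex=ex$ and
$$e\,o(x_0,\dots,x_{n-1})=o(x_0,\dots,x_{n-1})=o(ex_0,\dots,ex_{n-1})$$
for all $o\in\Sigma_n$. For each equation $\Gamma\vdash s=_\var t$ presenting $\cw$ impose $\Gamma\vdash es=_\var et$.

By induction, $e\,t(x_i)=t(ex_i)$ for all $\Sigma$-terms $t$. Hence an algebra of this $c$-basic variety is a space $A$ with a point $\bot$, a nonexpanding idempotent $e$, and a structure of a $\cw$-algebra on the closed subspace $e[A]$. The $\Sigma$-operations of $A$ are obtained by applying $e$ first.

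The space $FX$ is such an algebra: $e$ is $\eta_{X_\bot}$ on the first summand and the identity on the second one. A morphism $f\colon X\to A$ has a unique extension to a homomorphism. It is $f_\bot$ on $X_\bot$, and on $T(X_\bot)$ it is the $\Sigma$-homomorphism extending $e\cdot f_\bot\colon X_\bot\to e[A]$. Thus $FX$ is free. For $h\colon X\to Y$ the extension of $\iota_Y\cdot h$ is $Fh$.
\end{proof}

In particular, $F$ is enriched and finitely supported. The second monad ignores the multiplication of $T$.

\begin{constr}\label{C:N}
Let $\pi\colon FY\to Y_\bot$ be the identity on $Y_\bot$, and send all of $T(Y_\bot)$ to $\bot$. For $f\colon X\to FY$ define $f^\circ\colon FX\to FY$ by
$$f^\circ=f_\bot\ \mbox{ on }X_\bot,\qquad f^\circ=T(\pi\cdot f_\bot)\ \mbox{ on }T(X_\bot).$$
Clearly $f^\circ\cdot\iota=f$ and $\iota^\circ=\id$. Checking both summands, we see that $\pi\cdot g^\circ=\pi\cdot g_\bot\cdot\pi$. This implies $(g^\circ\cdot f)^\circ=g^\circ\cdot f^\circ$. We obtain a monad $N$ with the unit $\iota$, and its functor is $F$, since $(\iota\cdot h)^\circ=Fh$.
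\end{constr}

\begin{prop}\label{P:N}
If $N$ is $c$-basic, then the chain of $T$ satisfies $\rho_1=d_X^T$ for every nonempty space $X$.
\end{prop}

\begin{proof}
The symbols $S$ and $\rho_1$ refer to $T$. We construct an algebra of $\cv_N$ on the space
$$A=X_\bot+\langle S(X_\bot),\rho_1\rangle.$$
Let $\pi\colon A\to X_\bot$ again collapse the second summand to $\bot$. Identify $n_\bot$ with $n+1$. For $\sigma\in Fn$ and $a\colon n\to A$ put
$$\sigma_A(a)=\begin{cases}a_\bot(\sigma)&\mbox{if }\sigma\in n_\bot,\\ q\big(\sigma(\pi\cdot a_\bot)\big)&\mbox{if }\sigma\in T(n_\bot).\end{cases}$$

(1) These operations are nonexpanding, by (D1) for $\rho_1$. Equation (E1) is clear, and so is (E2) for $\sigma\in m_\bot$. Let $\sigma\in T(m_\bot)$ and $g\colon m\to Fn$. We have $\pi(\tau_A(a))=\pi\cdot a_\bot\cdot\pi(\tau)$ for every $\tau\in Fn$. Using Remark \ref{R:EM}(1), both sides of (E2) are thus equal to $q\big(\sigma(\pi\cdot a_\bot\cdot\pi\cdot g_\bot)\big)$.

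(2) We verify (E3) for $f\colon n\to M$, $h\colon M\to A$ and $\sigma,\tau\in Fn$. If $\sigma,\tau$ lie in different summands, the right-hand side is $\infty$. If both lie in $n_\bot$, use that $h_\bot$ is nonexpanding. If both lie in $T(n_\bot)$, apply (D2) for $\rho_1$ to the $c$-space $M_\bot$, the morphisms
$$n_\bot\xrightarrow{\ f_\bot\ }M_\bot\xrightarrow{\ \pi\cdot h_\bot\ }X_\bot\longrightarrow\langle S(X_\bot),\rho_0\rangle,$$
and the tuple $b=\pi\cdot h_\bot\cdot f_\bot$. The last summand of (D2) is $0$, and we get the desired inequality. Thus $A\in\cv_N$.

(3) By Theorem \ref{T:main}(c) for $N$, the inclusion $X\to A$ extends to a nonexpanding homomorphism $FX\to A$. For $x\colon n\to X$ and $\sigma\in T(n_\bot)$ it sends $T(x_\bot)(\sigma)$ to $q(\sigma(x_\bot))$. Every element of $S(X_\bot)$ has the form $\sigma(x_\bot)$. So $\rho_1\le d^T_{X_\bot}$ on $S(X_\bot)$.

Finally, the inclusion $j\colon X\to X_\bot$ has a nonexpanding retraction. By Lemma \ref{L:comp}, for $s,t\in SX$ we get
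$$\rho_1(s,t)\le\rho_1\big(Sj(s),Sj(t)\big)\le d^T_{X_\bot}\big(Sj(s),Sj(t)\big)\le d_X^T(s,t).$$
The opposite inequality holds by Proposition \ref{P:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:3}]
(1) Let $c$ be uncountable and regular. By Theorem \ref{T:main} and Proposition \ref{P:upper}(2), a monad $T$ is $c$-basic iff it is enriched, finitely supported, and satisfies
$$d_{TX}\big(Tx(\sigma),Tx(\tau)\big)=\inf_Md_{TM}\big(Tx(\sigma),Tx(\tau)\big)$$
for all $x\colon n\to X$ and $\sigma,\tau\in Tn$, with $M$ as in that proposition. These conditions involve only the functor.

(2) For every other $c$ we have $\ell(c)>1$. Theorem \ref{T:length} provides a $c$-basic monad $T$ and a nonempty space $X$ with $\rho_1\ne\rho_\infty=d^T_X$. The monads of Proposition \ref{P:semi} and Construction \ref{C:N} share the functor $F$ and the unit $\iota$. The first one is $c$-basic. The second one is not, by Proposition \ref{P:N}.
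\end{proof}

\begin{proof}[Proof of Corollary \ref{I:4}]
Let $T=T_\cw$ be the monad of Example \ref{E:fin}, and $c=\aleph_0$. Then $N$ is not $\aleph_0$-basic, although its functor $F$ also carries a $2$-basic monad.

The reflections $X\to TX$ are covers of spaces with nonzero distances above $1$, hence they are surjective. So $T$ preserves surjections. Next, $T$ takes a directed diagram of split monomorphisms to a diagram of isometric embeddings in $\cw$. The union of the latter lies in $\cw$, so it is the colimit in both $\ck$ and $\cw$. Since the reflector into $\cw$ preserves colimits, $T$ preserves the colimit of the given diagram.

The functor $X\mapsto X_\bot$ preserves surjections, split monomorphisms and directed colimits, and coproducts commute with colimits. Therefore $F$ has both preservation properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A22} J. Ad\'amek, Varieties of quantitative algebras and their monads, \emph{Proc. LICS 2022}.

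\bibitem{A26} J. Ad\'amek, Strongly finitary metric monads are too strong, arXiv:2601.03180.

\bibitem{ADV} J. Ad\'amek, M. Dost\'al and J. Velebil, Quantitative algebras and a classification of metric monads, arXiv:2210.01565.

\bibitem{BG} J. Bourke and R. Garner, Monads and theories, \emph{Adv. Math.} 351 (2019), 1024--1071.

\bibitem{K} G. M. Kelly, A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on, \emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{KL} G. M. Kelly and S. Lack, Finite-product-preserving functors, Kan extensions, and strongly-finitary 2-monads, \emph{Appl. Categ. Structures} 1 (1993), 85--94.

\bibitem{MGR} R. Mardare, N. Ghani and E. Rischel, Metric equational theories, \emph{Proc. GandALF 2025}, arXiv:2509.14094.

\bibitem{MPP16} R. Mardare, P. Panangaden and G. Plotkin, Quantitative algebraic reasoning, \emph{Proc. LICS 2016}.

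\bibitem{MPP17} R. Mardare, P. Panangaden and G. Plotkin, On the axiomatizability of quantitative algebras, \emph{Proc. LICS 2017}, arXiv:1804.01682.

\bibitem{MR} M. Mio and C. Riba, Compact quantitative equational theories as monad restrictions, \emph{Proc. MFPS 2026}, arXiv:2610.13201.

\bibitem{PS} D. Petri\c{s}an and R. Sarkis, Semialgebras and weak distributive laws, arXiv:2106.13489.

\bibitem{R} J. Rosick\'y, Discrete equational theories, arXiv:2204.02590.

\bibitem{RHE} A. Rosset, H. H. Hansen and J. Endrullis, Algebraic presentation of semifree monads, arXiv:2205.05392.

\end{thebibliography}

\end{document}
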